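# Volume growth of the uniform infinite causal triangulation: exact constants at the root and a $(\log r)^{3/2}$ correction in the bulk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sisko, Yambartsev and Zohren showed that the ball of radius $r$ around the root of the uniform infinite causal triangulation has volume $r^2$, up to a factor $(\log r)^{\pm2}$. We replace their bounds by laws of the iterated logarithm with exact constants. We then show that the root is atypical: simultaneously for all centres in the bulk, the ball of radius $r$ has volume $r^2(\log r)^{3/2+o(1)}$. The proof also shows that the diameter of level $R$ is typically $R(\log R)^{-3/2+o(1)}$. The previous bounds on this diameter, due to Curien, Hutchcroft and Nachmias, were $Re^{-C\sqrt{\log R}}$ and $o(R)$.

## 1. Introduction

Consider the uniform infinite causal triangulation (UICT) with initial boundary of length one. Its vertices lie on cycles, called levels, at heights $0,1,2,\dots$, and level $0$ consists of the root. We write:

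- $d$ for the graph distance, and $B(v,r)$ for the set of vertices within distance $r$ of $v$;
- $|v|$ for the height of $v$, which equals its distance to the root;
- $Z_h$ for the length of level $h$;
- $d_\circ(v,w)$ for the distance between two vertices of one level, measured along that cycle.

The growth process of [SYZ] adds one triangle at a time and completes successive levels at the times
$$n_{t+1}=\sum_{h<t}(Z_h+Z_{h+1}).$$
Thus $n_{t+1}$ is the number of triangles in the ball of radius $t$ around the root.

### Previous results

Proposition 3.1 and Theorem 3.1 of [SYZ] state that almost surely, for some random $\gamma_1,\gamma_2>0$,
$$\gamma_1t^2/\log^2t\le n_t\le\gamma_2t^2\log^2t. \tag{1}$$
Hence the fractal dimension is $2$, as first proved by Durhuus, Jonsson and Wheater [DJW].

More is known for related trees. For the critical binomial tree conditioned to survive, Barlow and Kumagai [BK, Propositions 2.7 and 2.8] proved tail bounds for the volume and exhibited $\log\log$ fluctuations, without exact constants. For small balls in the continuum random tree, Croydon [C, Theorem 1.3] found the exact constants $8/\pi^2$ and $2$.

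Tree arguments apply to balls around the root because horizontal edges do not change distances to the root. Balls with other centres depend on horizontal distances. The best results I know on these are due to Curien, Hutchcroft and Nachmias [CHN], who treat causal maps of finite-variance trees and discuss the extension to triangulations. With
$$\mathrm{Girth}_R=\max\{d(v,w):|v|=|w|=R\},$$
they prove that almost surely $\mathrm{Girth}_R\ge Re^{-C\sqrt{\log R}}$ for large $R$. They also prove that $\mathrm{Girth}_R/R\to0$ in probability, with no rate.

### New results

The first theorem is the sharp form of (1), and the discrete counterpart of Croydon's theorem.

**Theorem 1 (the root).** The UICT can be coupled with a standard Brownian motion $W$ in $\mathbb R^4$ so that almost surely
$$Z_h=\tfrac12|W_h|^2+O(\sqrt h\log h),\qquad n_t=\int_0^t|W_s|^2ds+O(t^{3/2}\log t).$$
Moreover, almost surely,
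$$\limsup_{t\to\infty}\frac{n_t}{t^2\log\log t}=\frac8{\pi^2},\qquad \liminf_{t\to\infty}\frac{n_t\log\log t}{t^2}=2 .$$

The main result determines the logarithmic correction to dimension two at the other centres.

**Theorem 2 (the bulk).** For each $K>1$ there are constants $c,C>0$ such that the following holds almost surely. For all large $r$ and **every** vertex $v$ with $r(\log r)^4\le|v|\le r^K$,
$$c\,\frac{r^2(\log r)^{3/2}}{(\log\log r)^2}\le|B(v,r)|\le C\,r^2(\log r)^{3/2}\log\log r .$$
The upper bound holds for all $v$ with $|v|\le r^K$.

By Theorem 1, the centres excluded from the lower bound are a vanishing proportion of those with $|v|\le r^K$. We deduce Theorem 2 from the following estimate.

**Theorem 3 (distances).** For each $\delta\in(0,1)$ there are constants $c,C>0$ such that almost surely, for all large $R$ and all $v,w$ of height $R$,
$$\frac{c\,d_\circ(v,w)}{(\log R)^{3/2}\log\log R}\le d(v,w)\le\frac{C(\log\log R)^2\,d_\circ(v,w)}{(\log R)^{3/2}}+R^\delta .$$

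Together with Theorem 1 this gives, almost surely,
$$\mathrm{Girth}_R=Z_R(\log R)^{-3/2}(\log\log R)^{O(1)}.$$
Since $Z_R/R$ converges in law to a positive random variable, $\mathrm{Girth}_R=R(\log R)^{-3/2+o(1)}$ in probability. For the UICT this improves both bounds of [CHN]. The exponent $3/2$ is exact; I do not determine the optimal powers of $\log\log$ in Theorems 2 and 3.

### Method

A triangle of area $S$ drawn with "straight lines" in the triangulation fails to close by about $\sqrt S$. Section 3 uses these errors to build shortcuts at many scales. Section 4 shows that no path can gain much more.

Decomposing curves into thin triangles, and balancing area against extra length, is an idea of Leighton and Shor [LS]; see also [DW, OPW]. Our exponent $3/2$ is twice their exponent $3/4$. The use of an unconditioned forest as an auxiliary model follows [CHN].

**Conventions.** In Sections 2–4, $N$ is a large integer and $L=\lceil\log N\rceil$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-p})$ for every $p$. We put $u_0=L^{5/4}$, so that $e^{-u_0}$ is smaller than every power of $1/N$. We also put
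$$Q_0=\{(x,h)\in\mathbb Z^2:|x|\le N^2,\ 0\le h\le N\}.$$

## 2. The half-plane model

Let $\xi_{h,i}$, for $h\ge0$ and $i\in\mathbb Z$, be independent with $\mathbb P(\xi=k)=2^{-k-1}$, $k\ge0$. They have mean $1$ and variance $2$. Let $\mathcal F_h=\sigma(\xi_{j,i}:j<h,\ i\in\mathbb Z)$. Define nondecreasing maps $F_h:\mathbb Z\to\mathbb Z$ by
$$F_h(0)=0,\qquad F_h(i+1)-F_h(i)=\xi_{h,i}.$$
Let $H$ be the graph on $\mathbb Z\times\mathbb Z_{\ge0}$ in which $(x,h)$ is joined to $(x\pm1,h)$, and to $(y,h+1)$ for $F_h(x)\le y\le F_h(x+1)$. Its graph distance is $d_H$. We write vertices as $p=(x_p,h_p)$.

A *plan* of duration $t$ is a function $f:\{0,\dots,t\}\to\mathbb Z$. Its *trajectory* from $p$ is
$$\Phi_p^f(0)=x_p+f(0),\qquad \Phi_p^f(j+1)=F_{h_p+j}\big(\Phi_p^f(j)\big)+f(j+1)-f(j).$$
We view $\Phi_p^f(j)$ as a position on level $h_p+j$. For an integer $a$, the *line of slope $a$* is the trajectory $\Phi^a_p$ of the plan $j\mapsto aj$. The *flow line* from $p$ is $\phi_p=\Phi_p^0$; it is a path in $H$.

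We use three elementary facts.

- **Monotonicity.** A trajectory is nondecreasing in its starting position and in the increments of its plan. For $t\ge1$, $\Phi_p^a(t)$ is strictly increasing in $a$.
- **Markov property.** If $p$ is an $\mathcal F_h$-measurable vertex of level $h$, then the array $(\xi_{h+j,\phi_p(j)+i})_{j,i}$ has the original law and is independent of $\mathcal F_h$. Indeed, each row is shifted by an amount determined by earlier rows.
- **Branching property.** The variables between the flow lines from $(x,h)$ and $(x',h)$ are the offspring numbers of a Galton–Watson forest with $x'-x$ ancestors. Disjoint intervals $[x,x')$ give independent forests.

### Relation to the UICT

In $H$, put $Z_h=\phi_{(1,0)}(h)$. This is a critical Galton–Watson process with $\mathbb EZ_N^2=1+2N$. On $\{Z_N>0\}$, take the strip
$$\{(x,h):0\le x\le Z_h,\ h\le N\}$$
and glue its two bounding flow lines. The result is a causal triangulation of height $N$. We call the glued line its *seam*.

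This is the usual encoding of a causal triangulation by a tree. The UICT corresponds to the geometric Galton–Watson tree conditioned to survive ([DJW]; [SYZ, Section 2.2]). Up to height $N$, that tree has the Galton–Watson law biased by $Z_N$ [K]. Hence:
$$\text{the UICT up to height $N$ has the law of the glued strip under }Z_N\,d\mathbb P. \tag{2}$$

### Comparing two trajectories

**Lemma 4.** Let $f,f'$ be deterministic plans of duration $t\ge1$, and let $\Delta=\max|f-f'|$. Put
$$M_j=\Phi_p^f(j)-\Phi_p^{f'}(j)-\big(f(j)-f'(j)\big).$$
Then $M$ is a martingale started at $0$, and its law depends only on $f-f'$. Moreover $\mathbb EM_t^2\ge2\sum_{j<t}|f(j)-f'(j)|$, and for $u\ge1$,
$$\mathbb P\Big(\max_{j\le t}|M_j|\ge4\sqrt{ut\Delta}+16ut\Big)\le2e^{-u}. \tag{3}$$

*Proof.* Let $Y_j=\Phi_p^f(j)-\Phi_p^{f'}(j)$. Given the past, $M_{j+1}-M_j$ is $\operatorname{sgn}Y_j$ times a sum of $|Y_j|$ independent copies of $\xi-1$. This gives the first two assertions, and also
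$$\mathbb EM_t^2=2\sum_{j<t}\mathbb E|Y_j|\ge2\sum_{j<t}|\mathbb EY_j|=2\sum_{j<t}|f(j)-f'(j)|.$$

For $|\theta|\le1/4$,
$$\mathbb Ee^{\theta(\xi-1)}=\big(1-(e^\theta-1)^2\big)^{-1}\le e^{2\theta^2}.$$
Let $\tau$ be the first time that $|M_j|\ge y$. Before $\tau$ we have $|Y_j|\le\Delta+y$, so the processes $\exp(\pm\theta M_{j\wedge\tau}-2\theta^2(\Delta+y)j)$ are supermartingales. Taking $\theta=y/(4t(\Delta+y))$ gives
$$\mathbb P(\tau\le t)\le2\exp\Big(-\frac{y^2}{8t(\Delta+y)}\Big).$$
For $y=4\sqrt{ut\Delta}+16ut$ we have $y^2\ge16ut\max(\Delta,y)$, and (3) follows. ∎

## 3. Constructing shortcuts

**Proposition 5.** Fix $\delta\in(0,1)$. There is a constant $C$ such that w.o.p. any two vertices $p,q\in Q_0$ of the same height $h$ are joined by a path of length at most
$$C|x_p-x_q|\,L^{-3/2}(\log L)^2+N^\delta .$$
The path stays between the flow lines $\phi_p$ and $\phi_q$, at heights in $[h,h+N^\delta]$.

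*Proof.* **Step 1: a bent line can overtake a straight one.** Let $T\ge2$ be even, and let $a$, $s\ge1$ and $0\le g\le s/2$ be integers. The *bent plan* starts at $0$, has slope $a-g+s$ for $T/2$ steps, and then has slope $a-g-s$ for $T/2$ steps. Let $E$ be the event that its trajectory from $p$ ends at or to the right of $\Phi_p^a(T)$.

Apply Lemma 4 to the bent plan and the plan $j\mapsto aj$. Then $E=\{M_T\ge gT\}$, and $\mathbb P(E)$ does not depend on $a$. The variable $\Xi=M_T/(T\sqrt s)$ is centred, and
$$\mathbb E\Xi^2\ge\frac2{sT^2}\sum_{j\le T/2}(s-g)j\ge\frac18 .$$
Since $\Delta\le sT$, (3) bounds $\mathbb E\Xi^4$ by an absolute constant. By Hölder's inequality,
$$\mathbb E\Xi^+=\tfrac12\mathbb E|\Xi|\ge\tfrac12(\mathbb E\Xi^2)^{3/2}(\mathbb E\Xi^4)^{-1/2}.$$
The Paley–Zygmund inequality now gives an absolute constant $c_0\in(0,1/2)$ with $\mathbb P(\Xi\ge c_0)\ge c_0$. Therefore
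$$\mathbb P(E)\ge c_0\qquad\text{when } g=\lfloor c_0\sqrt s\rfloor. \tag{4}$$

We fix the parameters
$$b=2L^{10},\quad n=\Big\lfloor\frac{\delta L}{2\log b}\Big\rfloor,\quad s=\Big\lfloor\frac{c_0^4\,n}{100\log L}\Big\rfloor,\quad g=\lfloor c_0\sqrt s\rfloor,\quad a_*=\Big\lfloor\frac{c_0gn}2\Big\rfloor .$$
Then $a_*$ is of order $L^{3/2}/(\log L)^2$.

**Step 2: a recursion for the cost.** Let $c_t(p,a)$ be the minimum of $f(t)$ over nondecreasing plans with $f(0)=0$ and $\Phi_p^f(t)\ge\Phi_p^a(t)$. Such a plan describes a path with $t$ upward steps and $f(t)$ steps to the right. We have $0\le c_t(p,a)\le a^+t$. Put
$$G_k(a)=b^{-k}\,\mathbb E\,c_{b^k}(p,a),$$
which does not depend on $p$.

Let $T=b^{k+1}$. Cut the line of slope $a$ from $p$ into $b$ pieces of duration $b^k$. Let $U$ be the sum of the costs $c_{b^k}$ of these pieces, each evaluated at the starting point and slope of that piece. Define $U'$ in the same way for the bent trajectory.

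Concatenate optimal plans for the pieces of either trajectory. By monotonicity, the resulting trajectory ends at or to the right of the original one. Hence
$$c_T(p,a)\le U,\qquad c_T(p,a)\le U\mathbf 1_{E^c}+U'\mathbf 1_E . \tag{5}$$

By the Markov property, each of $U$ and $U'$ is a sum of $b$ independent variables with values in $[0,(a^++s)b^k]$. Each therefore has standard deviation at most $\frac12(a^++s)Tb^{-1/2}$. We use
$$\mathbb E[U'\mathbf 1_E]\le\mathbb P(E)\,\mathbb EU'+\sqrt{\operatorname{Var}U'}$$
and the analogous bound for $U$. With $\theta_k=\mathbb P(E)\ge c_0$, we obtain
$$G_{k+1}(a)\le(1-\theta_k)G_k(a)+\frac{\theta_k}2\big[G_k(a-g+s)+G_k(a-g-s)\big]+\frac{a^++s}{\sqrt b}. \tag{6}$$

**Step 3: iteration.** Let $\zeta_0,\dots,\zeta_{n-1}$ be independent, where $\zeta_k$ equals $0$ with probability $1-\theta_k$, and equals each of $-g\pm s$ with probability $\theta_k/2$. Iterating (6) and using $G_0(a)\le a^+$ gives
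$$G_n(a_*)\le\mathbb E\Big(a_*+\sum_k\zeta_k\Big)^++\frac{n(a_*+ns)}{\sqrt b}.$$
Each $\zeta_k$ lies in an interval of length $2s$ and has mean at most $-c_0g$. For large $N$ we have $g\ge c_0\sqrt s/2$, so Hoeffding's inequality gives
$$\mathbb P\Big(a_*+\sum_k\zeta_k>0\Big)\le\exp\Big(-\frac{c_0^2g^2n}{8s^2}\Big)\le\exp\Big(-\frac{c_0^4n}{32s}\Big)\le L^{-3}.$$
Since $n\le L$ and $a_*+ns\le L^2$, it follows that $G_n(a_*)\le L^{-1}+L^{-2}\le1$.

Now take $T=b^{n+1}$, so that $4T\le N^\delta$ for large $N$. The first inequality in (5) and Hoeffding's inequality give
$$\mathbb P\big(c_T(p,a_*)>2T\big)\le e^{-2b/a_*^2}\le e^{-L^2}.$$

**Step 4: returning to the starting level.** Let $w=a_*T/2$. Apply (3) with $u=u_0$ to the plan $j\mapsto a_*j$ and the constant plan $w$. As $u_0=o(a_*)$, the deviation in (3) is $o(a_*T)$. So w.o.p., for all $p\in Q_0$,
$$\Phi_p^{a_*}(T)\ge\phi_{(x_p+w,h_p)}(T)\qquad\text{and}\qquad c_T(p,a_*)\le2T.$$

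Suppose that $h_q=h_p$ and $0\le x_q-x_p\le w$. The optimal path from $p$ has length at most $3T$ and ends at or to the right of $\phi_q$. Its upward steps preserve order and its horizontal steps have size one, so it meets $\phi_q$. Stop it at the first meeting and descend along $\phi_q$ to $q$. This gives a path of length at most $4T$ lying between $\phi_p$ and $\phi_q$.

For general $p$ and $q$, subdivide the interval between them into pieces of length at most $w$. The total length is at most $8|x_p-x_q|/a_*+4T$. ∎

## 4. The lower bound on distances

Set
$$A=\kappa L^{3/2}\log L,\qquad u_1=100\log L,$$
where $\kappa\ge1$ is an absolute constant chosen in Section 4.2.

**Proposition 6.** W.o.p., $|x_p-x_q|\le4A\,d_H(p,q)$ whenever $p\in Q_0$, $h_q=h_p$ and $d_H(p,q)\le N$.

We construct a function $D$ that nearly satisfies the triangle inequality, and then compare it with $d_H$.

### 4.1 An approximate triangle inequality

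Define the horizontal displacement $X(p,q)$ as follows.

- If $h_q=h_p$, then $X(p,q)=x_q-x_p$.
- If $t=h_q-h_p\ge1$, then $X(p,q)=at$, where $a$ is the least integer with $\Phi_p^a(t)\ge x_q$.
- If $h_q<h_p$, then $X(p,q)=-X(q,p)$.

Using the Euclidean norm, put
$$V(p,q)=\big(X(p,q)/A,\ h_q-h_p\big),\qquad D(p,q)=|V(p,q)|.$$
The function $D$ is symmetric. It equals $|x_p-x_q|/A$ for two points on one level, and $|h_p-h_q|$ for two points on one flow line.

A *segment* is a pair of integers $(t,Y)$ with $t\ge0$, such that $t$ divides $Y$ if $t>0$. It represents $t$ steps of slope $Y/t$ when $t>0$, and an instantaneous horizontal jump by $Y$ when $t=0$.

A *test* is a tuple $(t_1,t_2,Y_1,Y_2,Y_3)$ such that $t=t_1+t_2\ge1$ and $(t_1,Y_1)$, $(t_2,Y_2)$, $(t,Y_3)$ are segments. It determines two plans of duration $t$: the plan $f$ follows the first two segments in order, and $f'$ follows the third. An initial jump is included in $f(0)$, and a final jump in $f(t)$.

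A vertex $p$ *passes the test with parameter $u$* if, in the notation of Lemma 4,
$$|M_t|\le4\sqrt{ut\Delta}+16ut.$$
By (3), it fails with probability at most $2e^{-u}$.

Consider three vertices labelled so that $h_p\le h_q\le h_z$. Put
$$t_1=h_q-h_p,\quad t_2=h_z-h_q,\quad X_1=X(p,q),\quad X_2=X(q,z),\quad X_3=X(p,z).$$
If $t=t_1+t_2\ge1$, the two *tests of the triple* are
$$(t_1,t_2,X_1,X_2,X_3-t)\qquad\text{and}\qquad(t_1,t_2,X_1-t_1,X_2-t_2,X_3).$$
If $t=0$, the triangle inequality for $D$ holds exactly and no test is needed.

**Lemma 7.** There is an absolute constant $C_1$ with the following property. Let $1\le u\le A$, and suppose that $p$ passes both tests of the triple with parameter $u$. Then each of $D(p,q)$, $D(q,z)$, $D(p,z)$ is at most $1+C_1(u/A)^{2/3}$ times the sum of the other two.

*Proof.* Let $\omega=X_1+X_2-X_3$. By monotonicity and the definition of $X$, the first test has $\Phi_p^f(t)\ge x_z\ge\Phi_p^{f'}(t)$, and the second has $\Phi_p^f(t)\le x_z\le\Phi_p^{f'}(t)$. In other words, $\omega+t+M_t\ge0$ for the first test and $\omega-t+M_t\le0$ for the second. Hence
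$$|\omega|\le t+4\sqrt{ut\Delta}+16ut, \tag{7}$$
where $\Delta$ is the larger of its values for the two tests.

For the unshifted tuple $(t_1,t_2,X_1,X_2,X_3)$, the difference $f-f'$ is piecewise linear. Its corner values are $0$, $\omega$ and
$$X_1-\frac{t_1}tX_3=\frac{X_1t_2-X_2t_1+\omega t_1}t.$$
The shifts change $f-f'$ by at most $t$. Thus
$$t\Delta\le|X_1t_2-X_2t_1|+t|\omega|+t^2 .$$

Let $e_1,e_2,e_3$ be the vectors $V(p,q),V(q,z),V(z,p)$, in any order. Their sum is $(\omega/A,0)$, so the three numbers $|\det(e_i,e_j)|$, $i<j$, differ from one another by at most $t|\omega|/A$. One of them is $|X_1t_2-X_2t_1|/A$. Therefore
$$t\Delta\le A|\det(e_1,e_2)|+2t|\omega|+t^2.$$
Insert this in (7) and use $4\sqrt{2ut|\omega|}\le|\omega|/2+16ut$. With $\varepsilon=u/A$, this yields
$$|\omega|/A\le8\sqrt{\varepsilon|\det(e_1,e_2)|}+74\varepsilon t .$$

Let $\sigma=|e_1|+|e_2|$ and $\chi=\sigma-|e_1+e_2|$. Then $t\le\sigma$, and
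$$\det(e_1,e_2)^2=\big(|e_1||e_2|-e_1\cdot e_2\big)\big(|e_1||e_2|+e_1\cdot e_2\big)\le\sigma\chi\cdot\sigma^2 .$$
Consequently,
$$|e_3|\le\sigma-\chi+8\varepsilon^{1/2}\sigma^{3/4}\chi^{1/4}+74\varepsilon\sigma .$$
By Young's inequality, $8\varepsilon^{1/2}\sigma^{3/4}\chi^{1/4}\le\chi+C\varepsilon^{2/3}\sigma$. Since $\varepsilon\le1$, the lemma follows. ∎

### 4.2 A uniform estimate

Put $\eta_i=C_1(u_i/A)^{2/3}$ for $i=0,1$. We fix $\kappa$ so large that, for large $N$,
$$\eta_1\le\frac1{200L},\qquad \eta_0\le L^{-1/6}.$$

Let $Q=\{(x,h):|x|\le N^3,\ 0\le h\le10N\}$. Let $\Omega$ be the event that for every $p\in Q$:

- $\xi_{h_p,x_p}\le u_0$;
- $p$ passes, with parameter $u_0$, every test with $t\le10N$ and all $|Y_i|\le N^5$.

These are polynomially many conditions, so $\Omega$ holds w.o.p.

On $\Omega$, the test $(0,t,x,at,0)$ at the vertex $(0,h)$ gives
$$|\Phi^a_{(x,h)}(t)-x-at|\le tN^{7/4} \tag{8}$$
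for $h\le10N$, $1\le t\le10N$, $|x|\le2N^3$ and $|a|\le4N^3$.

Taking $a=\pm4N^3$ in (8) shows that $|X(p,q)|\le40N^4$ for all $p,q\in Q$. So $\Omega$ covers the tests of every triple in $Q$, and Lemma 7 gives
$$D(p,z)\le(1+\eta_0)\big(D(p,q)+D(q,z)\big)\qquad\text{for all }p,q,z\in Q. \tag{9}$$

Taking $t=1$ and $a=0$ in (8), and using the monotonicity of $F_h$, shows that an edge with an endpoint in $Q$ changes $x$ by at most $N^{7/4}+1$. Hence
$$\text{every vertex within distance $9N$ of $Q_0$ lies in $Q$.} \tag{10}$$

Finally, adjacent vertices $p,q\in Q$ have $|X(p,q)|\le u_0\le A$, and so $D(p,q)\le2$.

The loss $\eta_0$ in (9) is too large to incur at each of about $L$ scales. We next show that the smaller loss $\eta_1$ is available almost everywhere.

### 4.3 Bad points are sparse

Choose $J$ with $L^2\le2^J<2L^2$. For $k\ge0$, define the mesh size and the net
$$\mu_k=2^{(k-J)^+},\qquad \mathcal N_k=\mu_k\mathbb Z\times\mu_k\mathbb Z_{\ge0}.$$
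Then $\mu_k\ge2^k/(2L^2)$ and $\mathcal N_{k+1}\subset\mathcal N_k$.

A *$k$-test* is a test whose five entries are multiples of $\mu_k$ with absolute value at most $L^22^k$. There are at most $(4L^4+1)^5\le L^{21}$ of them. A point of $\mathcal N_k$ is *$k$-bad* if it fails some $k$-test with parameter $u_1$. This has probability at most $2L^{21}e^{-u_1}\le L^{-78}$.

**Lemma 8.** W.o.p., for every $q\in Q$ and every $k$ with $2^k\le2N$, the region
$$\mathcal R_k(q)=\big\{(x,h_q+j):0\le j\le L^{30}2^k,\ |x-\phi_q(j)|\le L^{30}2^k\big\}$$
contains at most $L^{13}$ points that are $k$-bad.

*Proof.* Fix $q$ and $k$, and put $m=2^k$. The region meets at most $2L^{32}+1$ rows of $\mathcal N_k$, each in at most $4L^{32}+1$ points. The product of these bounds is at most $L^{65}$. The intersection of the region with level $h$ is $\mathcal F_h$-measurable.

Call $p$ *confined* if the trajectories from $p$ of all $k$-tests stay between the flow lines from $(x_p\pm L^4m,h_p)$. The plans of these tests have duration at most $2L^2m$ and absolute value at most $2L^2m$. Compare them with the constant plans $\pm L^4m$, using (3) with $u=u_0$. The deviation allowed there is at most
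$$8\sqrt{u_0}\,L^3m+32u_0L^2m=o(L^4m).$$
So, conditionally on $\mathcal F_{h_p}$, the point $p$ is confined with probability at least $1-8L^{21}e^{-u_0}$. Thus w.o.p. all net points in the region are confined.

The event that $p$ is both confined and $k$-bad is determined by the first $2L^2m$ generations of the forest above $[x_p-L^4m,\,x_p+L^4m)$.

Split $\mathcal N_k$ into $16L^{10}$ classes according to $h/\mu_k \bmod 4L^4$ and $x/\mu_k\bmod 4L^6$. Within a class, distinct rows are at least $2L^2m$ apart, and distinct points of one row are at least $2L^4m$ apart. Given $\mathcal F_h$, the events for the rows of the class below $h$ are therefore determined. Those for row $h$ are conditionally independent, each with probability at most $L^{-78}$.

Let $S$ count the confined $k$-bad points of one class in the region. Conditioning row by row gives
$$\mathbb Ee^S\le(1+2L^{-78})^{L^{65}}\le2,$$
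so $\mathbb P(S>L^2)\le2e^{-L^2}$. Take a union bound over the classes, $q$ and $k$, and note that $16L^{12}\le L^{13}$. ∎

### 4.4 Proof of Proposition 6

Work on the intersection of $\Omega$ with the event of Lemma 8. The rest of the argument is deterministic.

Let $\Gamma$ be a geodesic of $H$ that starts in $Q_0$ and has length at most $N$. We prove, by induction on $\ell=d_H(v,w)$, that
$$D(v,w)\le4\,d_H(v,w)\qquad\text{for all }v,w\in\Gamma. \tag{11}$$
This implies the proposition. All points used below are within distance $9N$ of $Q_0$, so (9) applies to them by (10).

The cases $\ell\le1$ follow from Section 4.2. Let $\ell\ge2$, and choose $n$ with $2^{n-1}<\ell\le2^n$. Then $n\le2L$.

**Rounding.** For $y\in\Gamma$ put $\pi_0y=y$. For $1\le k\le n$, obtain $\pi_ky$ from $\pi_{k-1}y$ by following the flow line to the first height divisible by $\mu_k$, and then moving right to the first point of $\mathcal N_k$. Either move may have length zero.

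Nothing moves when $k\le J$. For $k>J$, the two moves have lengths at most $\mu_k/2$ and $\mu_k$, and $\mu_k\le2^kL^{-2}$. By (9) and induction on $k$,
$$D(\pi_{k-1}y,\pi_ky)\le\frac{2^k}{L^2},\qquad D(y,\pi_ky)\le\frac{4\cdot2^k}{L^2},\qquad d_H(y,\pi_ky)\le\frac{4\cdot2^k}{L^2}. \tag{12}$$

**Polygonal approximations.** Parametrize the part of $\Gamma$ from $v$ to $w$ as $\gamma(0),\dots,\gamma(\ell)$. For $0\le k\le n$ put
$$v_{k,i}=\gamma\big(\lfloor i\ell2^{k-n}\rfloor\big),\qquad \Sigma_k=\sum_{0\le i<2^{n-k}}D(\pi_kv_{k,i},\pi_kv_{k,i+1}).$$
Then $\Sigma_0\le2\ell$. For $k<n$ we have $d_H(v_{k,i},v_{k,i+1})\le2^k<\ell$. The induction hypothesis, (9) and (12) therefore bound each term of $\Sigma_k$ by $5\cdot2^k$.

**Passing from $k$ to $k+1$.** Fix $k<n$. For $0\le i<2^{n-k-1}$, *cell $i$* consists of the five points
$$p_j=\pi_kv_{k,2i+j}\ \ (j=0,1,2),\qquad p_0'=\pi_{k+1}v_{k,2i},\qquad p_2'=\pi_{k+1}v_{k,2i+2}.$$
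They all belong to $\mathcal N_k$. Call the cell *bad* if one of them is $k$-bad.

Consider the triples $\{p_0,p_1,p_2\}$, $\{p_0',p_0,p_2\}$ and $\{p_0',p_2,p_2'\}$. By (9) and (12), all their sides have $D\le11\cdot2^k$. Height differences and values of $X$ between points of $\mathcal N_k$ are multiples of $\mu_k$. Since $11(A+1)\le L^2$, the tests of these triples are $k$-tests.

Apply Lemma 7 to the three triples in turn. With $\eta=\eta_0$ for a bad cell and $\eta=\eta_1$ otherwise, we get
$$\begin{aligned}D(p_0',p_2')&\le(1+\eta)^3\big(D(p_0,p_1)+D(p_1,p_2)+4\cdot2^kL^{-2}\big)\\&\le D(p_0,p_1)+D(p_1,p_2)+50\cdot2^k(\eta+L^{-2}).\end{aligned}$$
Let $\beta_k$ be the proportion of bad cells. Summing over the cells gives
$$\Sigma_{k+1}\le\Sigma_k+50\ell\,(\eta_1+L^{-2}+\beta_k\eta_0). \tag{13}$$

**Few cells are bad.** Let $\nu$ be the power of two in $[L^{20},2L^{20})$. Suppose that there are at least $2\nu$ cells; this holds for all but $O(\log L)$ values of $k$. Split the cells into runs of $\nu$ consecutive cells.

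A run spans a part of $\gamma$ of length at most $\nu2^{k+1}\le2^{n-1}<\ell$. By the induction hypothesis, (9) and (12), any two points of its cells have $D\le9\nu2^k$.

Let $q$ be a lowest point of the run, and let $p$ be another, at height $h_q+j$. Then $j\le9\nu2^k$, and also $j\le2N$. Applying (9) to $p$, $q$ and $(\phi_q(j),h_q+j)$ gives
$$|x_p-\phi_q(j)|\le2A\big(j+D(q,p)\big)\le L^{30}2^k .$$
So all points of the run lie in $\mathcal R_k(q)$, and at most $L^{13}$ distinct ones are $k$-bad.

Each point of cell $i$ is within graph distance $3\cdot2^k$ of $v_{k+1,i}$. Since $\gamma$ is a geodesic,
$$d_H(v_{k+1,i},v_{k+1,i'})\ge|i-i'|\,2^k.$$
A vertex therefore belongs to at most seven cells. Hence $\beta_k\le7L^{13}/\nu\le L^{-2}$.

**Conclusion.** Sum (13) over $k$, using $\beta_k\le1$ for the $O(\log L)$ remaining values. For large $N$,
$$D(\pi_nv,\pi_nw)=\Sigma_n\le2\ell+50\ell\Big(\frac1{100}+\frac4L+O(L^{-1/6}\log L)\Big)\le3\ell .$$
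By (9) and (12),
$$D(v,w)\le(1+\eta_0)^2(3\ell+16\ell L^{-2})\le4\ell .$$
This proves (11), and with it the proposition. ∎

## 5. Proof of Theorem 1

**The coupling.** By (2), the sequence $(Z_h)$ in the UICT is a Markov chain with $Z_0=1$ and
$$\mathbb E\big[z^{Z_{h+1}-1}\mid Z_h=m\big]=\frac1m\frac d{dz}(2-z)^{-m}=(2-z)^{-m-1}.$$
This is also the law of the boundary lengths of the growth process at the times $n_{h+1}$ [SYZ, Lemma 4.1].

We use the classical Poisson–gamma representation of this transition. Put $Y_0=0$. Given the past, let $Y_{h+1}$ be a gamma variable with shape $Z_h+1$ and scale $1$. Then let $Z_{h+1}-1$ be Poisson with mean $Y_{h+1}$. This gives $(Z_h)$ the correct law, and $(Y_h)$ is a Markov chain with
$$\mathbb E\big[e^{-\lambda Y_{h+1}}\mid Y_h=y\big]=(1+\lambda)^{-2}\exp\Big(-\frac{\lambda y}{1+\lambda}\Big).$$
A Gaussian integral shows that $(\frac12|W_h|^2)_{h\ge0}$ has the same transitions. After enlarging the probability space, we may assume that $Y_h=\frac12|W_h|^2$ for all $h$.

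Almost surely $|W_s|=O(\sqrt{s\log s})$. The Poisson Chernoff bound and the Borel–Cantelli lemma then give $Z_h-Y_h=O(\sqrt h\log h)$. Also, almost surely,
$$\sup_{h\le s\le h+1}|W_s-W_h|=O(\sqrt{\log h}).$$
Hence
$$Z_h+Z_{h+1}=\int_h^{h+1}|W_s|^2ds+O(\sqrt h\log h).$$
Summing proves the approximation of $n_t$. It remains to establish the two limits for $I_t=\int_0^t|W_s|^2ds$, by classical arguments.

**The upper limit.** By Strassen's theorem [S], as $t\to\infty$ the functions $W_{t\,\cdot}/\sqrt{2t\log\log t}$ on $[0,1]$ are almost surely relatively compact. Their cluster set is $\{f:f(0)=0,\ \int_0^1|f'|^2\le1\}$. The maximum of $\int_0^1|f|^2$ on this set is $4/\pi^2$. Thus
$$\limsup_{t\to\infty} \frac{I_t}{t^2\log\log t}=\frac8{\pi^2}.$$

**The lower limit.** The Cameron–Martin formula gives $\mathbb Ee^{-\lambda I_1}=(\cosh\sqrt{2\lambda})^{-2}$. De Bruijn's Tauberian theorem [BGT, Theorem 4.12.9] says that $\log\mathbb Ee^{-\lambda I_1}\sim-2\sqrt{\alpha\lambda}$ as $\lambda\to\infty$ is equivalent to $\log\mathbb P(I_1\le\varepsilon)\sim-\alpha/\varepsilon$ as $\varepsilon\downarrow0$. Here $\alpha=2$, so by scaling,
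$$\mathbb P\big(I_t\le ct^2/\log\log t\big)=(\log t)^{-2/c+o(1)}. \tag{14}$$

For $c<2$, these probabilities are summable along $t=\rho^j$, for every $\rho>1$. Since $I_t$ is increasing, letting $c\uparrow2$ and $\rho\downarrow1$ shows that the lower limit is at least $2$.

For $c>2$, take $t_j=j^j$. The variables
$$I_j'=\int_{t_{j-1}}^{t_j}|W_s-W_{t_{j-1}}|^2ds$$
are independent, and $I'_j$ is stochastically smaller than $I_{t_j}$. By (14) and the second Borel–Cantelli lemma, $I_j'\le ct_j^2/\log\log t_j$ infinitely often. By Minkowski's inequality,
$$\sqrt{I_{t_j}}\le\sqrt{I_j'}+\sqrt{t_j}\max_{s\le t_{j-1}}|W_s| .$$
By the law of the iterated logarithm, the square of the last term is $O(t_j^2j^{-1}\log j)=o(t_j^2/\log\log t_j)$. So the lower limit is at most $2$. ∎

We record one consequence. In dimension four, the Dvoretzky–Erdős test [DE] gives $|W_t|\ge\sqrt t\,\psi(t)$ for all large $t$, almost surely, whenever $\psi$ is decreasing and $\int^\infty\psi(t)^2\,dt/t<\infty$. Taking $\psi(t)=1/\log t$, we obtain that almost surely
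$$Z_h\ge\frac h{3\log^2h}\qquad\text{for all large }h. \tag{15}$$

## 6. Proofs of Theorems 3 and 2

*Proof of Theorem 3.* Put $N=4R$. In $H$, let $\mathcal G$ be the event that the conclusions of Proposition 5 (with $\delta/2$) and Proposition 6 hold, and that $Z_R\le N^2$. The last condition holds w.o.p. by (3), applied to the constant plans $1$ and $0$. So $\mathcal G$ holds w.o.p.

We check both inequalities in the glued strip on $\mathcal G\cap\{Z_N>0\}$. Let $v$ and $w$ have height $R$. Then $r=d(v,w)\le2R$, so every geodesic between them stays at height at most $2R$. In particular, truncation at height $N$ does not affect $r$.

For the upper bound, take the shorter arc between $v$ and $w$, and split it at the seam if necessary. Apply Proposition 5 to each of the at most two pieces. The paths it provides lie between flow lines that start in the strip, so they stay in the strip. They also stay below height $N$. Since $2N^{\delta/2}\le R^\delta$ for large $R$, the upper bound follows.

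For the lower bound, take a geodesic from $v$ to $w$. If it avoids the seam, it is a path in $H$, and Proposition 6 gives $d_\circ(v,w)\le4Ar$.

Otherwise, follow it from $v$ until it first meets the seam, and then follow the seam to height $R$. This lifts to a path in $H$ of length at most $2r\le N$. By Proposition 6, $v$ is within $d_\circ$-distance $8Ar$ of the seam vertex of level $R$. The same holds for $w$. Thus in both cases $d_\circ(v,w)\le16Ar$, which is the lower bound.

By (2) and the Cauchy–Schwarz inequality, the probability that the conclusion fails at level $R$ of the UICT is at most
$$\mathbb E[Z_N\mathbf 1_{\mathcal G^c}]\le\sqrt{(1+2N)\,\mathbb P(\mathcal G^c)}.$$
This is summable in $R$, and the Borel–Cantelli lemma completes the proof. ∎

*Proof of Theorem 2.* We use Theorem 3 with $\delta=1/(2K)$. Let $|v|\le r^K$.

The ball $B(v,r)$ meets at most $2r+1$ levels, all of height at most $2r^K$. The finitely many levels at which Theorem 3 does not apply contribute a bounded number of vertices. On any other level, two vertices of the ball are at distance at most $2r$. Their $d_\circ$-distance is therefore at most $Cr(\log r)^{3/2}\log\log r$. Summing over the levels gives the upper bound.

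Now assume also that $|v|\ge r(\log r)^4$, and let $|v|\le h\le|v|+r/2$. Then $\log h$ is comparable to $\log r$, and $h^\delta\le r/4$ for large $r$. Level $h$ contains a vertex $v_h$ with $d(v,v_h)\le r/2$. By Theorem 3, $B(v,r)$ contains every vertex $w$ of that level with
$$d_\circ(v_h,w)\le c\,r(\log r)^{3/2}/(\log\log r)^2 .$$
By (15), the level has length at least $c'r(\log r)^2$, which for large $r$ exceeds this bound. Each of these at least $r/2$ levels therefore contributes at least $c\,r(\log r)^{3/2}/(\log\log r)^2$ vertices. This gives the lower bound. ∎
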